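\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=1.28in,top=.8in,right=1.28in,bottom=.8in]{geometry}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\DeclareMathOperator{\Br}{Br}
\newcommand{\Brtwo}{{}_2\mathrm{Br}}
\newcommand{\ShaBr}{\Sha\,\mathrm{Br}}
\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\renewcommand{\P}{\mathbb P}

\begin{document}

\title[Period and index in genus two]
{Period and index on curves of genus two: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

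\begin{abstract}
Let $C$ be a curve of genus $2$ with a rational point over a number field. Iyer and Parimala proved that an everywhere locally trivial $2$-torsion Brauer class on $C$ has index at most $2$. We give a short proof which needs neither moduli of vector bundles nor the theorems of Colliot-Th\'el\`ene and Salberger on conic bundles. Its arithmetic input is the classical local-global theory of quadratic forms and algebras, Hilbert's irreducibility theorem, and one application of Dirichlet's theorem on primes. The argument also gives their local-global principle for intersections of two quadrics in $\P^5$ over a number field.
\end{abstract}

\maketitle

Let $E$ be a field and $\alpha\in\Br(E)$. The \emph{period} of $\alpha$ is its order, and its \emph{index} is the degree of the division algebra representing it. The period divides the index, and the two have the same prime factors. For function fields of curves over totally imaginary number fields, Lieblich, Parimala and Suresh (\cite{LPS}) reduced the problem of bounding the index in terms of the period to the case of classes unramified on a regular proper model. Such classes vanish over every completion of the ground field. One is thus led to consider, for a smooth projective geometrically integral curve $C$ over a number field $k$, the group
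$$\ShaBr(C)=\ker\Big(\Br(k(C))\to\prod_v\Br(k_v(C))\Big),$$
where $v$ runs over all places of $k$. Iyer and Parimala (\cite{IP}) conjectured that period equals index in this group, and established the following case.

\begin{theorem}[cf. \ref{per-ind}]\label{intro1}
Let $C$ be a smooth projective geometrically integral curve of genus $2$ over a number field $k$. If $C$ has a rational point, or more generally a zero-cycle of degree one, then each class in ${}_2\ShaBr(C)$ has index $1$ or $2$.
\end{theorem}

The purpose of this note is to give a simpler proof. We also recover, over number fields, the second theorem of \cite{IP}. (It is stated there for global fields of characteristic not $2$; we do not treat function fields.)

\begin{theorem}[cf. \ref{lgp}]\label{intro2}
Let $X\subset\P^5_k$ be a smooth complete intersection $Q_1=Q_2=0$ over a number field $k$, with $-\det Q_1\in k^{*2}$. If $X$ contains a line over every completion of $k$, then $X$ has a rational point.
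\end{theorem}

The proof of (\ref{intro1}) in \cite{IP} goes through Lieblich's moduli of twisted sheaves, the Narasimhan--Ramanan description of rank two bundles in genus $2$, and a twisted Hecke correspondence; see \cite{Go} for a development of this approach. These produce a conic fibration over $\P^3$ with irreducible discriminant. An argument due to Colliot-Th\'el\`ene then restricts it to a line, by a refinement of Hilbert's irreducibility theorem, and applies the theorem that the Brauer--Manin obstruction is the only one for conic bundles with four degenerate fibres (\cite{CT88}, \cite{Sal88}). Later Colliot-Th\'el\`ene (\cite[\S5]{CT24}) proved (\ref{intro2}) without moduli of bundles, and discussed the Clifford invariant of the pencil. His proofs rest on Salberger's Hasse principle for intersections of two quadrics containing a conic (\cite{Sal93}), as does the recent work of Wei on $\P^6$ (\cite{Wei}).

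We keep the conic fibration and the use of Hilbert's theorem from \cite{IP}, and, as in \cite{CT24}, we work with conics lying on an intersection of two quadrics. There are two simplifications. First, the passage from the Brauer class to the quadrics, and back, is reduced to one calculation with polynomials. Second, to bound the index it suffices to find a point of \emph{odd degree} on the fibration. When only one closed fibre degenerates, such a point can be written down as a root of a polynomial made from a single prime element. This is an instance of Salberger's device (\cite{Sal88}, \cite{CTSkSD}), and in this instance it requires no Brauer--Manin obstruction, descent or fibration theorem.

In \S\ref{prelim} we list the textbook facts that we use. In \S\ref{pencils} we express a locally trivial class as the Clifford invariant of a pencil of quadrics. Points of odd degree on conic fibrations are constructed in \S\ref{conic-fibrations}, and the construction is applied to pencils in \S\ref{planes}. The two theorems follow in \S\ref{main}.

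\section{Brauer classes and quadratic forms}\label{prelim}

All fields have characteristic zero. We write $\Brtwo$ for the $2$-torsion of the Brauer group, $(a,b)$ for a quaternion class, and $\HH$ for the hyperbolic plane. We refer to \cite{GS}, \cite{Lam} and \cite{OM} for the following facts.

\begin{enumerate}
\item[(a)] A discrete valuation $P$ of a field $E$, with residue field $\kappa$, has a residue map $\Brtwo(E)\to\kappa^*/\kappa^{*2}$. It sends $(a,b)$ to $\bar a^{\,\mathrm{ord}_P(b)}$ when $a$ is a unit, and it commutes with extensions of ramification index one. A class in $\Brtwo(k(x))$ with trivial residue at every monic irreducible polynomial comes from $\Br(k)$.

\item[(b)] For a quadratic extension $E(\sqrt f)/E$, the sequence
$$E(\sqrt f)^*\xrightarrow{\,N\,}E^*\xrightarrow{(f,\,\cdot\,)}\Brtwo(E)\xrightarrow{\mathrm{res}}\Brtwo(E(\sqrt f))\xrightarrow{\mathrm{cor}}\Brtwo(E)$$
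is exact.

\item[(c)] For a nondegenerate form $q$ of even dimension over $E$, let $c(q)\in\Brtwo(E)$ be the class of its Clifford algebra. Then $c(q\perp\HH)=c(q)$, and
$c(\langle a,b\rangle)=c(\lambda\langle1,-a,-b,ab\rangle)=(a,b)$ for $a,b,\lambda\in E^*$.

\item[(d)] Over a number field, an element is a square, a Brauer class is zero, or a quadratic form is isotropic (resp.\ hyperbolic), as soon as this is so over every completion. A nondegenerate ternary form is anisotropic at a finite, even number of places. It is isotropic at every nondyadic finite place where it has integral coefficients and unit determinant.
\end{enumerate}

\begin{lemma}\label{unram}
Let $D$ be a smooth projective geometrically integral curve over a number field $k$. The classes in ${}_2\ShaBr(D)$ have trivial residue at every closed point of $D$. Moreover ${}_2\ShaBr(\P^1)=0$.
\end{lemma}

\begin{proof}
The residue at a closed point $P$ is a square in every completion of the number field $k(P)$, so it is a square. For $D=\P^1$ the class therefore comes from $\Br(k)$. It is zero by (d), since each map $\Br(k_v)\to\Br(k_v(x))$ is injective.
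\end{proof}

\section{The pencil of quadrics attached to a Brauer class}\label{pencils}

Let $k$ be a field, $f\in k[x]$ a monic separable polynomial of degree $6$, and $C$ the smooth projective curve $y^2=f(x)$. Let $L=k[t]/(f(t))$, let $\theta$ be the class of $t$, and let $\ell:L\to k$ be the coefficient of $\theta^5$ in the basis $1,\theta,\dots,\theta^5$. The pairing $\ell(zz')$ is nondegenerate, its matrix being anti-triangular with ones on the antidiagonal. For $\delta\in L^*$ we define quadratic forms
$$Q_1(z)=\ell(\delta z^2),\qquad Q_2(z)=\ell(\delta\theta z^2),\qquad q=Q_2-xQ_1,$$
the first two on $L$ and the third on $L\otimes_kk(x)$. Then $\det q=f\det Q_1$. These pencils are familiar from $2$-descent, and so are assertions (i) and (ii) of the next lemma (cf.\ \cite{Wang}, \cite{BGW}). For the description of Brauer classes on $C$ by elements of $L^*$, see \cite{CV}. We prove directly what we need.

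Extend $\ell$ linearly over $k(x)$. For $n\in k[x]$ of degree at most $5$ we have
\begin{equation}\label{euler}
\ell\Big(\frac{n(\theta)}{x-\theta}\Big)=\frac{n(x)}{f(x)},
\end{equation}
because $(n(x)-n(\theta))/(x-\theta)$ has degree at most $4$ in $\theta$, while $f(x)/(x-\theta)=(f(x)-f(\theta))/(x-\theta)$ is monic of degree $5$ in $\theta$.

\begin{defin}
A class $A\in\Brtwo(k(x))$ is \emph{of type $\delta$} if its residue at a monic irreducible polynomial $p$ is trivial when $p\nmid f$, and is the class of $\delta$ modulo $p$ when $p\mid f$.
\end{defin}

This property is preserved by extension of $k$.

\begin{lemma}\label{local}
Let $A$ be of type $\delta$ and split by $k(C)$. Then
\begin{enumerate}
\item[(i)] $Q_1$ is hyperbolic;
\item[(ii)] $Q_1$ and $Q_2$ vanish on a common $2$-dimensional subspace $W$ of $L$;
\item[(iii)] $c(q)=A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (b), $A=(f,g)$, and $g$ may be multiplied by any norm from $k(C)$. The places of $k(C)$ over $\infty$ and over the factors of $f$ have residue degree one over $k(x)$. By approximation, a norm can therefore have any prescribed valuations at $\infty$ and at these factors. So we may take $g$ to be a squarefree polynomial, prime to $f$, of even degree $2d$. Comparing residues gives $\eta\in L^*$ and $b\in k[x]$ with
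$$\delta\eta^2=g(\theta)^{-1},\qquad f\equiv b^2\pmod g.$$

The pairs of polynomials $(r,s)$ with
$$\deg r\le d+2,\qquad \deg s\le d-1,\qquad r\equiv bs\pmod g$$
form a vector space of dimension at least $(d+3)+d-2d=3$. For such a pair, put $z=\eta\,r(\theta)$. Then
$$r^2-fs^2=gn\ \text{ with }n\in k[x],\ \deg n\le4,\qquad\text{and}\qquad\delta z^2=n(\theta).$$
If $(r,s)\neq(0,0)$, then $n\ne0$, since $f$ is not a square. Hence the linear map $(r,s)\mapsto z$ is injective. On its image $Q_1(z)=\ell(n(\theta))=0$, which proves (i). Next, $Q_2(z)$ is the coefficient of $x^4$ in $n$. It vanishes when the coefficient of $x^{d+2}$ in $r$ equals that of $x^{d-1}$ in $s$ (taken to be $0$ if $d=0$). This is one linear condition, which proves (ii).

Fix $z\neq0$ in the subspace $W$ so obtained, with its polynomial $n$, and put $\zeta=z/(\theta-x)$. By \eqref{euler}, $q(\zeta)=-n/f\neq0$. Moreover $\zeta$ is $q$-orthogonal to $W$, since
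$\ell(\delta(\theta-x)\zeta z')=\ell(\delta zz')=0$ for $z'\in W$. As $q$ vanishes on $W$ and has determinant $-f$ modulo squares,
$$q\simeq\HH\perp\HH\perp\langle-nf,\,n\rangle .$$
Thus $c(q)=(-nf,n)=(f,n)$, and this equals $(f,g)$ because $gn$ is a norm.
\end{proof}

\begin{prop}\label{pencil}
Let $k$ be a number field and $\alpha\in{}_2\ShaBr(C)$. There is $\delta\in L^*$ such that $Q_1$ is hyperbolic, $Q_1$ and $Q_2$ have a common nontrivial zero over every $k_v$, and $\alpha=c(q_{k(C)})$.
\end{prop}

\begin{proof}
The corestriction of $\alpha$ to $k(x)$ is locally trivial, hence zero by (\ref{unram}). By (b), $\alpha$ is the restriction of a class $A\in\Brtwo(k(x))$. Let $p\nmid f$ be monic and irreducible. Since $\alpha$ has trivial residues, the residue of $A$ at $p$ becomes a square on adjoining $\sqrt f$. If it is nontrivial, it is therefore the class of $f$, and we replace $A$ by $A+(f,p)$. After finitely many such changes, $A$ is of type $\delta$ for some $\delta\in L^*$, and still restricts to $\alpha$.

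Now (\ref{local}) applies over each $k_v$. It gives the local zeros and, by (d), shows that $Q_1$ is hyperbolic. It also shows that $c(q)-A$ lies in ${}_2\ShaBr(\P^1)=0$.
\end{proof}

\section{Points of odd degree on conic fibrations}\label{conic-fibrations}

In this section $k$ is a number field. If $\psi$ is a quadratic form with polynomial coefficients, $\psi_a$ denotes its specialization at a point $a$. We use the theorem on primes in arithmetic progressions in the following form.

\begin{theorem}[Dirichlet]\label{dirichlet}
Let $M$ be a number field, $S$ a finite set of finite places of $M$, and $\lambda\in M^*$. There are elements $\pi\in M^*$, arbitrarily close to $\lambda$ at the places of $S$ and with prescribed signs at the real places, which generate a prime ideal of the ring of $S$-integers.
\end{theorem}

Indeed, weak approximation gives $\mu\in M^*$ with the required local properties. Every narrow ray class contains a prime ideal (\cite[VII.13.2]{Ne}). Applying this to the prime-to-$S$ part of $(\mu)$, with a large modulus whose finite part has support $S$, gives $\pi=\mu\nu$ with $\nu$ totally positive and close to $1$ at $S$.

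\begin{prop}\label{one-fibre}
Let $m\in k[t]$ be monic and irreducible, with $m(0)m(1)\ne0$. Let $\psi$ be a ternary quadratic form over $k[t]$ of determinant $\gamma m^e$, where $\gamma\in k^*$ and $e\ge0$. Suppose that $\psi_0$ is isotropic at every real place, and that at every finite place $\psi_0$ or $\psi_1$ is isotropic. Then there is an extension $K=k(\xi)$ of odd degree over which $\psi_\xi$ is isotropic.
\end{prop}

\begin{proof}
Let $d=\deg m$ and $N=2d+3$. Let $M=k[t]/(m)$, and let $\tau\in M^*$ be the class of $t$. Choose a finite set $S$ of finite places of $k$, containing the dyadic ones, such that the ring $R$ of $S$-integers contains the coefficients of $\psi$ and $m$, and such that $\gamma$ and the discriminant of $m$ are units in $R$. Then $R[\tau]$ is the ring of $S$-integers of $M$.

For $v\in S$ choose $t_v\in\{0,1\}$ with $\psi_{t_v}$ isotropic over $k_v$, and for real $v$ put $t_v=0$. There is $\varepsilon$ with $0<\varepsilon<1$ such that, for all these $v$ and all $t\in\bar k_v$,
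\begin{equation}\label{near}
|t-t_v|_v<\varepsilon\ \Longrightarrow\ m(t)\neq0\text{ and $\psi_t$ is isotropic over }k_v(t).
\end{equation}
To see this, use a basis which diagonalizes $\psi_{t_v}$. The leading principal minors of $\psi_t$ differ from those of $\psi_{t_v}$ by factors close to $1$. These factors are squares in $k_v(t)$ by the binomial series, so the two forms are isometric over $k_v(t)$.

\smallskip
\noindent\emph{Construction of $K$.} By the Chinese remainder theorem there is an algebraic integer $s\in k$ with $|s-t_v|_v<\varepsilon$ for all $v\in S$. By \eqref{near}, $s\ne\tau$. By (\ref{dirichlet}) there is a prime element $\pi$ of $R[\tau]$, close to $(\tau-s)^N$ at the places over $S$, with $\pi/\tau$ totally positive. Write
$$\pi=(\tau-s)^N+r(\tau),\qquad r\in R[t],\quad\deg r<d.$$
We take the approximation so close that the coefficients of $r$ have absolute value less than $\varepsilon^N$ at each $v\in S$. Let $j$ be a positive integer, so divisible that the same holds for the coefficients of $jm^2$, and put
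$$h(t)=(t-s)^N+r(t)+j\,t\,m(t)^2 .$$
This is a monic polynomial in $R[t]$ of odd degree $N$, and $h(\tau)=\pi$.

Let $v\in S$. A root $t\in\bar k_v$ of $h$ is integral, so $|t-s|_v^N<\varepsilon^N$. Hence $|t-t_v|_v<\varepsilon$.

Let $v$ be real. The set
$$Z_v=\Big\{t\in\R:\ |t|\ge\varepsilon,\ \ \frac{(t-s)^N+r(t)}{t}\le0\Big\}$$
is compact, since $N$ is odd. It contains no root of $m$, since $\pi/\tau$ is totally positive. So for large $j$ we have $h(t)/t>0$ on $Z_v$, and hence for all real $t$ with $|t|\ge\varepsilon$. We fix $j$ large enough for all real $v$. Then every real root of $h$ has absolute value less than $\varepsilon$.

Let $\xi$ be a root of an irreducible factor of $h$ of odd degree, and $K=k(\xi)$. Since $h(\tau)\neq0$, we have $m(\xi)\ne0$, so $\psi_\xi$ is nondegenerate.

\smallskip
\noindent\emph{Isotropy over $K$.} By \eqref{near}, $\psi_\xi$ is isotropic at the real places of $K$ and at the places over $S$. At any other finite place $w$ the element $\xi$ is integral, so $\psi_\xi$ is isotropic unless $w$ divides $m(\xi)$.

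There is at most one such $w$. Indeed, $R[\xi]/(m(\xi))$ is a quotient of the field
$$R[t]/(h,m)=R[\tau]/(\pi).$$
So if $m(\xi)$ is not a unit in $R[\xi]$, it generates a maximal ideal. The localization of the Noetherian domain $R[\xi]$ at this principal ideal is a discrete valuation ring of $K$. The valuation ring of any such $w$ dominates it, and therefore equals it.

Thus $\psi_\xi$ is anisotropic at no more than one place of $K$. By (d), it is isotropic at every place, and hence over $K$.
\end{proof}

\begin{cor}\label{family}
Let $\varphi$ be a ternary quadratic form over $k[a_1,\dots,a_n]$ of determinant $\gamma F^e$, where $\gamma\in k^*$, $e\geq0$ and $F$ is irreducible. Suppose that for every place $v$ there is $a\in k_v^n$ such that $\varphi_a$ has a nonsingular zero over $k_v$. Then there are an extension $K/k$ of odd degree and $a\in K^n$ such that $\varphi_a$ is isotropic over $K$.
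\end{cor}

\begin{proof}
By the implicit function theorem, the points $a\in k_v^n$ with $F(a)\ne0$ at which $\varphi_a$ has a nonsingular zero form a nonempty open set $\Omega_v$. By weak approximation, choose $P_0\in k^n$ lying in $\Omega_v$ for all archimedean $v$. Then choose $P_1\in k^n$ lying in $\Omega_v$ for the finitely many $v$ at which $\varphi_{P_0}$ is anisotropic; if there are none, take $P_1=P_0$. With indeterminates $b=(b_1,\dots,b_n)$, put
$$a(t)=(1-t)P_0+tP_1+t(1-t)b,\qquad G(t,b)=F(a(t)).$$
The polynomial $G$ is irreducible in $k(t)[b]$, being obtained from $F$ by an invertible affine substitution. It has no nonconstant factor in $k[t]$, because $G(t_0,b)\neq0$ for every $t_0\in\bar k$; for $t_0=0,1$ this is the condition $F(P_0)F(P_1)\ne0$. So $G$ is irreducible in $k[t,b]$. It involves $t$, since $G(0,b)$ is constant.

By Hilbert's irreducibility theorem (\cite[Chapter 9]{La}) there is $b\in k^n$ such that $G(t,b)$ is irreducible in $k[t]$. Apply (\ref{one-fibre}) to $\psi=\varphi_{a(t)}$, with $m$ the monic scalar multiple of $G(t,b)$.
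\end{proof}

\section{Conics on an intersection of two quadrics}\label{planes}

Let $B$ be a nondegenerate symmetric bilinear form on a $6$-dimensional space $V$ over a field $k$. Let $T$ be a self-adjoint operator on $V$ with distinct eigenvalues $\lambda_1,\dots,\lambda_6\in\bar k$. Put $Q_1(z)=B(z,z)$ and $Q_2(z)=B(z,Tz)$. The pencils of \S\ref{pencils} are of this kind, $T$ being multiplication by $\theta$. In $\P(V)$ consider
$$X:\ Q_1(z)=Q_2(z)=0,\qquad\Sigma:\ Q_1(z)=Q_2(z)=Q_1(Tz)=0.$$

In an orthonormal eigenbasis over $\bar k$, these equations read $\sum_j\lambda_j^iz_j^2=0$ for $0\le i<r$, with $r=2$ and $r=3$ respectively. By Vandermonde's determinant, a nonzero solution has more than $r$ nonzero coordinates, and the Jacobian matrix has rank $r$ there. So $X$ is a smooth threefold, $\Sigma$ is a smooth surface, and $z$ and $Tz$ are independent for $z\in\Sigma$. Being a complete intersection of positive dimension, $\Sigma$ is geometrically connected, hence geometrically irreducible.

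Assume now that $Q_1$ is hyperbolic. Write $V=k^3\oplus k^3$ with $Q_1(u,u')=u\cdot u'$. For $a\in\A^3$, use the vector product to define
$$\Pi_a=\{(u,\,a\times u)\},\qquad\varphi_a(u)=Q_2(u,\,a\times u).$$
Then $\Pi_a$ is its own $B$-orthogonal complement, and the conic $\varphi_a=0$ is $X\cap\P(\Pi_a)$. For a nonzero vector $z=(u,a\times u)$ it follows that
\begin{equation}\label{radical}
u\text{ is in the radical of }\varphi_a\iff Tz\in\Pi_a\ \Longrightarrow\ z\in\Sigma .
\end{equation}
The next lemma is a fragment of the classical geometry of the quadratic line complex and its Kummer surface (cf.\ \cite[Chapter 6]{GH}).

\begin{lemma}\label{irreducible}
We have $\det\varphi=\gamma F^e$ with $\gamma\in k^*$, $e\ge0$ and $F\in k[a_1,a_2,a_3]$ irreducible.
\end{lemma}

\begin{proof}
We work over $\bar k$. Write $z=(u_1,u_1')$ and $Tz=(u_2,u_2')$, and let $\Sigma^\circ\subset\Sigma$ be the open set where $u_1$ and $u_2$ are independent. If $z\neq0$ and $z,Tz\in\Pi_a$, then $z\in\Sigma^\circ$, since the first projection is injective on $\Pi_a$.

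Conversely, let $z\in\Sigma^\circ$. The linear map $a\mapsto(a\times u_1,a\times u_2)$ is injective. Its image is therefore the whole $3$-dimensional space of pairs $(y_1,y_2)$ with
$$u_1\cdot y_1=u_1\cdot y_2+u_2\cdot y_1=u_2\cdot y_2=0.$$
The equations of $\Sigma$ say that $(u_1',u_2')$ is such a pair. So there is exactly one $a$ with $z,Tz\in\Pi_a$, and by Cramer's rule $z\mapsto a$ is a morphism $\Sigma^\circ\to\A^3$.

By \eqref{radical}, the image of this morphism is the zero set of $\det\varphi$. This set is thus empty, or irreducible of dimension at most $2$. Hence $\det\varphi$ is nonzero and cannot have two coprime nonconstant factors.
\end{proof}

We can now prove the special case of Salberger's theorem (\cite{Sal93}) that we need.

\begin{prop}\label{odd-point}
Let $k$ be a number field. If $Q_1$ is hyperbolic and $X(k_v)\ne\emptyset$ for all places $v$, then $X(K)\neq\emptyset$ for some extension $K/k$ of odd degree.
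\end{prop}

\begin{proof}
The set $X(k_v)$ is a nonempty $k_v$-analytic manifold of dimension $3$, so it is not contained in an algebraic set of dimension $2$. Hence it has a point $z=(u,u')$ with $u\neq0$ and $z\notin\Sigma$. Since $u\cdot u'=0$, we have $u'=a\times u$ for some $a\in k_v^3$. By \eqref{radical}, $u$ is a nonsingular zero of $\varphi_a$. By (\ref{irreducible}) and (\ref{family}), one of the conics $X\cap\P(\Pi_a)$ has a point over an extension of odd degree.
\end{proof}

\section{Genus two curves and quadrics in $\P^5$ over number fields}\label{main}

We begin with a normalization.

\begin{lemma}\label{monic}
Let $C$ be a smooth projective geometrically integral curve of genus $2$ with a zero-cycle of degree one. Over some extension of odd degree, $C$ has a rational non-Weierstrass point, and hence an equation $y^2=f(x)$ with $f$ monic and separable of degree $6$.
\end{lemma}

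\begin{proof}
The curve has a closed point of odd degree, so we may assume that it has a rational point. If this is a Weierstrass point, then $C$ has an equation $y^2=f_5(x)$ with $\deg f_5=5$. Adjoining a root of an irreducible factor of $f_5-1$ of odd degree gives a point with $y=1$. Finally, if a rational non-Weierstrass point is placed over $x=\infty$, then $f$ has degree $6$ and square leading coefficient, and we rescale $y$.
\end{proof}

\begin{theorem}[Iyer--Parimala]\label{per-ind}
Let $C$ be a smooth projective geometrically integral curve of genus $2$ over a number field $k$, with a zero-cycle of degree one. Then the index of any $\alpha\in{}_2\ShaBr(C)$ divides $2$.
\end{theorem}

\begin{proof}
The index of $\alpha$ is a power of $2$, so it is unchanged by extensions of $k$ of odd degree (\cite[\S4.5]{GS}). Such extensions also preserve local triviality. By (\ref{monic}) we may assume that $C$ is as in \S\ref{pencils}. Write $\alpha=c(q_{k(C)})$ as in (\ref{pencil}). By (\ref{odd-point}), $Q_1$ and $Q_2$ have a common nontrivial zero over an extension $K/k$ of odd degree.

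Over $K(C)$ the form $q=Q_2-xQ_1$ is thus isotropic. Its determinant is $-f=-y^2$ modulo squares, so
$$q_{K(C)}\simeq\HH\perp\lambda\langle1,-a,-b,ab\rangle$$
for some $\lambda,a,b\in K(C)^*$. By (c), $\alpha_{K(C)}=(a,b)$. Hence the index of $\alpha$ divides $2$.
\end{proof}

\begin{theorem}[Iyer--Parimala]\label{lgp}
Let $X\subset\P^5_k$ be a smooth complete intersection $Q_1=Q_2=0$ over a number field $k$. Suppose that the smooth projective curve $y^2=-\det(Q_2-xQ_1)$ has a zero-cycle of degree one, as it does when $-\det Q_1\in k^{*2}$. If $X$ contains a line over every $k_v$, then $X(k)\neq\emptyset$.
\end{theorem}

\begin{proof}
Two quadratic forms have a common nontrivial zero over a field $K$ if and only if $Q_2-xQ_1$ is isotropic over $K(x)$ (Amer--Brumer, \cite{Bru}). Isotropy descends along extensions of odd degree (Springer, \cite[VII.2.7]{Lam}). So we may replace $k$ by any extension of odd degree.

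As $X$ is smooth, the pencil has six distinct singular members over $\bar k$ (\cite[Proposition 2.1]{Reid}), and the curve has genus $2$. By (\ref{monic}), after a change of basis of the pencil, we may assume that $-\det Q_1\in k^{*2}$. Over each $k_v$ the form $Q_1$ contains $\HH\perp\HH$, with a complement of determinant $-1$. So $Q_1$ is hyperbolic over each $k_v$, and hence over $k$. Now (\ref{odd-point}) applies.
\end{proof}

\end{document}
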